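\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dn}{\mathcal{D}}
\newcommand{\Vol}{\mathrm{Vol}}

\title{On Golden Tetrahedra, Stone Inflation\\ and Areas of Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Ogievetsky and Papadopolos that the
six golden tetrahedra have no stone inflation with a factor $\tau^k$,
$k\geq 1$, where $\tau=\frac{1+\sqrt5}{2}$. The area of one inflated face
determines how many unit regular triangles it must contain, and this number
is negative. With the help of one Dehn invariant we then exclude every real
factor $\lambda>1$. We also show that the reconstruction of the
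Mosseri--Sadoc inflation matrix from volumes and Dehn invariants needs only
the irrationality of a single angle.
\end{abstract}

\section{Introduction}

Many quasiperiodic tilings of the plane~\cite{P} and of
space~\cite{K,MS,D} are generated by inflation: the prototiles are enlarged
by a factor $\lambda>1$ and then subdivided. The inflation is called
\emph{stone}~\cite{D} if every enlarged prototile $\lambda X^i$ is dissected
into whole copies of the prototiles $X^j$. The numbers $M^i_j$ of these
copies form the inflation matrix. By a dissection we always mean a finite
union of pieces with disjoint interiors. The pieces may be moved by arbitrary
isometries and need not meet face to face.

The six golden tetrahedra are the prototiles of the tilings
$\mathcal{T}^{*(2F)}$, projected from the lattice $D_6$. These tilings have
an inflation with the factor $\tau=\frac{1+\sqrt5}{2}$, in which some tiles
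are cut~\cite{PHK}. Ogievetsky and Papadopolos proved that cutting is
unavoidable: \emph{there is no stone inflation of the golden tetrahedra with
the factor $\tau^k$, for any integer $k\geq1$} \cite[Subsection 3.3]{OP}.
In this article we simplify the proof and remove the restriction on the
factor.

The argument of~\cite{OP}, the only proof known to us, compares areas of
faces in two stages. First, the Galois group of a quartic field is computed
and used to show that a regular face can be covered by regular triangles
only. Second, such a covering is excluded by a minimal counterexample, a
division of polynomials and a sum weighted by Fibonacci numbers. The idea of
comparing areas, and of separating $\sqrt3$ from $\sqrt{\tau+2}$, is theirs
and we keep it. Our observation is that only four triangles occur as faces
and that their areas are linearly independent over $\Q$. The number of pieces
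of each kind can therefore be read off from the total area. One norm
computation replaces the first stage, and the identity $\tau^3=2\tau^2-1$
replaces the second.

Counting tiles by independent areas is a familiar device for planar
substitutions (see, e.g.,~\cite{GKM}), as is algebraic conjugation in
dissection problems~\cite{L}. The incompatibility of the two regular faces is
pointed out in~\cite{Ko}; it is related to Tutte's work on dissections into
regular triangles~\cite{T}. No result of these papers is used below.

Section 2 contains the complete proof of the theorem (Proposition 1). It
quotes no earlier result and does not depend on the rest of the article.

In Section 3 we recall the Dehn invariant and exclude all real inflation
factors (Proposition 2). To our knowledge this extension is new.

In Section 4 we return to another result of~\cite{OP}, the reconstruction of
the inflation matrix of the Mosseri--Sadoc tiles. We follow the original
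method but dispense with the Conway--Radin--Sadun theorem~\cite{CRS}.

The angles and volumes needed in Sections 3 and 4 are calculated in the
Appendix.

\section{Inflation of golden tetrahedra}

\subsection{Golden tetrahedra and their faces}

Each edge of a golden tetrahedron is either short (of length $1$) or long (of
length $\tau$). With the vertices numbered $1,2,3,4$, the six tiles are
specified by their long edges:
\[
\begin{array}{lll}
A^*:\ \text{all except }12, & B^*:\ 12, & C^*:\ 12,\,13,\,23,\,34,\\[.1cm]
D^*:\ 14,\,24, & F^*:\ 14,\,24,\,34, & G^*:\ 12,\,13,\,23.
\end{array}
\]
Every face is thus one of four triangles. Take the area of the unit regular
triangle as the unit of area. Heron's formula and $\tau^2=\tau+1$ give
\begin{equation}\label{areas}
\begin{array}{c|cccc}
\text{edges} & (1,1,1) & (\tau,\tau,\tau) & (1,1,\tau) & (1,\tau,\tau)\\ \hline
\text{area} & 1 & \tau^2 & \rho & \tau\rho
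\end{array}
\qquad\quad \rho=\sqrt{\frac{\tau+2}{3}}\ .
\end{equation}
We write $u\mapsto u'$ for the conjugation $\sqrt5\mapsto-\sqrt5$ of the
field $\Q(\tau)=\Q(\sqrt5)$.

\begin{lemma}\label{indep}
The number $\rho$ does not lie in $\Q(\tau)$. Consequently the areas $1$,
$\tau^2$, $\rho$, $\tau\rho$ are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
If $\rho\in\Q(\tau)$, then $\rho\rho'$ is a rational number whose square is
$(\tau+2)(\tau'+2)/9=5/9$. This is impossible. Hence $1$ and $\rho$ are
independent over $\Q(\tau)$, and it remains to note that $\tau^2$ and $\tau$
are irrational elements of this field.
\end{proof}

\subsection{Inflation factors $\tau^k$}

Let a tetrahedron be dissected into smaller tetrahedra. The plane of one of
its faces has all the pieces on one side, so it meets each piece in a face,
an edge, a vertex or not at all. Therefore each face of the large tetrahedron
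is dissected into faces of the pieces. Likewise, each edge is dissected into
edges of the pieces.

\begin{lemma}\label{count}
Let $\lambda>0$ and $\lambda^2=p+q\tau$, where $p$, $q$ are integers and
$q>0$. Then $\lambda G^*$ cannot be dissected into golden tetrahedra.
\end{lemma}

\begin{proof}
The face $123$ of $\lambda G^*$ is a regular triangle with the edge
$\lambda\tau$. Since $\tau^3=2\tau^2-1$, its area is
\[
\tau^2(p+q\tau)=-q+(p+2q)\,\tau^2 .
\]
If it consisted of $N_1,N_2,N_3,N_4$ copies of the triangles (\ref{areas}),
the same area would equal $N_1+N_2\tau^2+N_3\rho+N_4\tau\rho$.
Lemma~\ref{indep} then gives $N_1=-q<0$, which is absurd.
\end{proof}

\begin{proposition}[\cite{OP}]\label{main}
There is no integer $k\geq1$ for which the golden tetrahedra admit a stone
inflation with the factor $\tau^k$.
\end{proposition}

\begin{proof}
Expanding $\tau^{2k}=(1+\tau)^k$ by the rule $\tau^2=\tau+1$, we get
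$p+q\tau$ with positive integers $p$ and $q$. Apply Lemma~\ref{count}.
\end{proof}

\noindent
{\it Remarks.} 1. The tiles $A^*$ and $C^*$ also have a regular face with the
edge $\tau$, so Lemma~\ref{count} holds for them as well.

\medskip
2. The intermediate planar statements of~\cite{OP} allow triangles scaled by
arbitrary powers of $\tau$. They are not needed here, but they follow just as
quickly. The area of such a regular triangle lies in $\Q(\tau)$, and the area
of a non-regular one lies in $\rho\,\Q(\tau)$. By Lemma~\ref{indep}, a
triangle of either kind is therefore dissected into triangles of its own kind
only. Next, a dissection of a regular triangle into smaller ones would give
$\tau^{2k}=\sum_j\tau^{2i_j}$ with all $i_j<k$. The conjugate equality
$\tau^{-2k}=\sum_j\tau^{-2i_j}$ is false, since each term on the right
exceeds the left-hand side.

\section{Dehn invariants}

\subsection{Dehn invariants of golden tetrahedra}

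Denote by $\bar\theta$ the class of a real number $\theta$ in the
$\Q$-vector space $\R/\Q\pi$. A polyhedron $P$ with the edge lengths $l_e$
and the lateral (dihedral) angles $\theta_e$ has the Dehn invariant
\[
\Dn(P)=\sum_e l_e\otimes\bar\theta_e\ \in\ \R\otimes_\Q(\R/\Q\pi).
\]
It is unchanged by isometries, and $\Dn(\lambda P)=\lambda\Dn(P)$, where
$\lambda$ acts on the first factor. We use Dehn's theorem~\cite{De,B}: if $P$
is dissected into polyhedra $P_j$, then $\Dn(P)=\sum_j\Dn(P_j)$.

Introduce the acute angles
\begin{equation}\label{angles}
\alpha=\arccos\frac1{\sqrt5},\quad \gamma=\arccos\frac{\sqrt5}{3},\quad
\beta=\frac{\pi-\alpha-\gamma}{2},\quad \delta=\frac{\pi-\alpha+\gamma}{2}.
\end{equation}
The table below lists the lateral angles and the volumes of the tiles (see
the Appendix). Substituting $\bar\beta=-\frac12(\bar\alpha+\bar\gamma)$ and
$\bar\delta=\frac12(\bar\gamma-\bar\alpha)$, we obtain
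$\Dn=x\otimes\bar\alpha+y\otimes\bar\gamma$ with the coefficients in the last
two columns. They agree with those of~\cite{OP} after a change of basis.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|c|c|c}
 & \text{at long edges} & \text{at short edges} & 12\,\Vol & x & y\\ \hline
A^* & \gamma,\ 4\times\delta & \alpha & 2\tau+1 & 1-2\tau & 3\tau\\
B^* & \pi-\alpha & \pi-\gamma,\ 4\times\beta & 1 & -2-\tau & -3\\
C^* & \pi-\alpha,\ \pi-\delta,\ 2\times\beta & 2\times\alpha & \tau+1
    & 2-\frac32\tau & -\frac32\tau\\
D^* & 2\times\alpha & \alpha,\ \beta,\ 2\times(\pi-\delta) & \tau
    & \frac32+2\tau & -\frac32\\
F^* & 3\times\alpha & 3\times\delta & \tau+1 & -\frac32+3\tau & \frac32\\
G^* & 3\times\beta & 3\times(\pi-\alpha) & \tau & -3-\frac32\tau
    & -\frac32\tau
\end{array}
\]
}

\begin{lemma}\label{alpha}
One has $\bar\alpha\neq0$ and $\Dn(B^*)\neq0$.
\end{lemma}

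\begin{proof}
For $\theta\in\Q\pi$ the number $2\cos2\theta$ is a sum of two roots of
unity, hence an algebraic integer. But $2\cos2\alpha=-6/5$, so
$\bar\alpha\neq0$. Further,
$\Dn(B^*)=-\tau\otimes\bar\alpha+1\otimes(4\bar\beta-\bar\gamma)$. This is
nonzero because $1$ and $\tau$ are independent over $\Q$.
\end{proof}

\subsection{Arbitrary inflation factors}

\begin{proposition}\label{all}
The golden tetrahedra admit no stone inflation with any real factor
$\lambda>1$.
\end{proposition}

\begin{proof}
Suppose that one exists. The edge $14$ of $\lambda G^*$ has the length
$\lambda$ and is dissected into short and long edges. So $\lambda=m+n\tau$
with integers $m,n\geq0$, and
\[
\lambda^2=(m^2+n^2)+n(2m+n)\,\tau .
\]
Lemma~\ref{count} forces $n=0$. Thus $\lambda=m$ is an integer, $m\geq2$.

The volume of $mB^*$ is the rational number $m^3/12$. By the table, the
volume of each tile other than $B^*$ has a positive coefficient of $\tau$.
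Hence the dissection of $mB^*$ consists of copies of $B^*$ alone, and there
are $m^3$ of them. Dehn's theorem gives $m\,\Dn(B^*)=m^3\,\Dn(B^*)$, contrary
to Lemma~\ref{alpha}.
\end{proof}

\noindent
{\it Remark.} The last step is the classical fact that a polyhedron tiled by
congruent smaller copies of itself has zero Dehn invariant;
compare~\cite{Deb,MaS}.

\section{Mosseri--Sadoc tiles}

The four Mosseri--Sadoc tiles are assembled from golden
tetrahedra~\cite{MS,KP,OP}. We need only their composition:
\[
\begin{array}{ll}
z=A^*+C^*+G^*, & h=A^*+B^*+2F^*+2G^*,\\[.1cm]
s=A^*+2C^*, & a=D^*+F^*.
\end{array}
\]
Add the corresponding rows of the table. The coefficient $y$ cancels in all
four cases. In the order $z,h,s,a$, the volumes form the vector
$\frac1{12}\vec v$ and the Dehn invariants form the vector
$-5\vec d\otimes\bar\alpha$, where
\[
\vec v=(4\tau+2,\ 6\tau+4,\ 4\tau+3,\ 2\tau+1)^T,\qquad
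\vec d=(\tau,\ 2,\ \tau-1,\ -\tau)^T .
\]
Both quantities are additive, and $\bar\alpha\neq0$ by Lemma~\ref{alpha}. So
the matrix $M$ of any stone inflation of these tiles with the factor $\tau$
satisfies
\begin{equation}\label{eig}
M\vec v=\tau^3\vec v,\qquad M\vec d=\tau\vec d .
\end{equation}
Such an inflation was constructed in~\cite{MS}.

\begin{proposition}[\cite{OP}]
The only rational matrix satisfying {\rm(\ref{eig})} is
\[
M=\begin{pmatrix}1&1&1&1\\2&1&2&2\\1&1&1&2\\0&0&1&2\end{pmatrix}.
\]
The vectors $\vec d$ and $\vec d\,'$ are its eigenvectors with the
eigenvalues $\tau$ and $-1/\tau$.
\end{proposition}

\begin{proof}
Multiplication shows that the displayed matrix satisfies (\ref{eig}). For any
rational solution, conjugation of (\ref{eig}) shows that $\vec v$,
$\vec v\,'$, $\vec d$, $\vec d\,'$ are eigenvectors with the eigenvalues
$\tau^3$, $-\tau^{-3}$, $\tau$, $-\tau^{-1}$. These numbers are distinct, so
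the four vectors form a basis of $\R^4$, on which $M$ is prescribed.
\end{proof}

\noindent
{\it Remark.} For the golden tetrahedra themselves, \cite{OP} shows that the
volumes and the Dehn invariants determine a rational $6\times6$ matrix
uniquely. This requires the independence of $\bar\alpha$ and $\bar\gamma$,
deduced there from~\cite{CRS}. It can be checked directly. We have
$e^{2i\alpha}=(-3+4i)/5$ and $e^{2i\gamma}=(1+4\sqrt{-5})/9$. Suppose that
$j\alpha+l\gamma\in\pi\Z$ with integers $j,l$. Then $e^{2ij\alpha}$ lies in
$\Q(i)\cap\Q(\sqrt{-5})=\Q$ and so equals $\pm1$. Lemma~\ref{alpha} gives
$j=0$. Then $l=0$, because $2\cos2\gamma=2/9$ is not an algebraic integer.
Thus the columns $x$ and $y$ of the table must both be eigenvectors with the
eigenvalue $\tau$. They are not proportional, so together with the column of
volumes and the three conjugate columns they form a basis of eigenvectors, as
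above.

\section*{Appendix: Lateral angles and volumes}

From (\ref{angles}) we get $\cos(\alpha\pm\gamma)=(5\mp4\sqrt5)/15$, and
therefore
\[
\cos^2\beta=\frac{5+2\sqrt5}{15},\qquad \cos^2\delta=\frac{5-2\sqrt5}{15}.
\]
The triangles $(1,1,\tau)$ and $(1,\tau,\tau)$ have the angles
$(36^\circ,36^\circ,108^\circ)$ and $(36^\circ,72^\circ,72^\circ)$
respectively. Let $\varphi_1,\varphi_2,\varphi_3$ be the face angles at a
vertex, and let $\theta_i$ be the lateral angle at the edge opposite to
$\varphi_i$. The spherical law of cosines,
\[
\cos\theta_1=\frac{\cos\varphi_1-\cos\varphi_2\cos\varphi_3}
{\sin\varphi_2\sin\varphi_3},
\]
with $\cos36^\circ=\tau/2$ and $\cos72^\circ=(\tau-1)/2$, gives the following
values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\varphi_1,\ \varphi_2,\ \varphi_3 & \theta_1,\ \theta_2,\ \theta_3
 & \text{vertices}\\ \hline
36^\circ,\ 36^\circ,\ 36^\circ & \alpha,\ \alpha,\ \alpha & D^*:4\\
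36^\circ,\ 36^\circ,\ 60^\circ & \beta,\ \beta,\ \pi-\alpha
 & B^*:1,2;\quad C^*:3;\quad G^*:1,2,3\\
36^\circ,\ 60^\circ,\ 60^\circ & \gamma,\ \delta,\ \delta & A^*:3,4\\
36^\circ,\ 60^\circ,\ 72^\circ & \beta,\ \alpha,\ \pi-\delta
 & C^*:1,2;\quad D^*:1,2\\
60^\circ,\ 60^\circ,\ 108^\circ & \beta,\ \beta,\ \pi-\gamma & B^*:3,4\\
60^\circ,\ 72^\circ,\ 72^\circ & \alpha,\ \delta,\ \delta
 & A^*:1,2;\quad F^*:1,2,3
\end{array}
\]
Every edge of every tile has an endpoint in this list, so all the lateral
angles of Subsection 3.1 follow.

In each tile the two faces at the edge $34$ are congruent. Let $S$ be their
Euclidean area, that is, $\sqrt3/4$ times the value in (\ref{areas}). Let $l$
be the length of this edge and $\theta$ its lateral angle. Then
$\Vol=2S^2\sin\theta/(3l)$. Here $\sin\theta=2/3$ for $A^*$ and $B^*$, and
$\sin\theta=2/\sqrt5$ for the other tiles. Using $\tau+2=\tau\sqrt5$ we find
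$12\,\Vol=\tau^3,\,1,\,\tau^2,\,\tau,\,\tau^2,\,\tau$ for
$A^*,B^*,C^*,D^*,F^*,G^*$ respectively.

\end{document}
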